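\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathsf{T}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\DBUN}{\mathsf{DBUN}}
\newcommand{\MOD}{\mathsf{MOD}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

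\title{Smooth Objects in Commutative Algebra,\\ Algebraic Geometry, and Differential Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cruttwell and Lemay asked for a notion of smoothness in an arbitrary tangent category. We show that smoothness is the absence of nilpotents in the iterated tangent bundles. An excellent ring containing $\Q$ is regular if and only if all of its iterated tangent bundles are reduced. For a variety of dimension $\delta$, in characteristic $0$ or $p>\delta+1$, it is enough to test the $(\delta+2)$-nd one. In characteristic $2$ a logarithmic number of iterations is enough, and this order of growth is optimal. The same condition picks out the smooth manifolds among finitely presented $C^\infty$-rings. We also identify the differential bundles over a $C^\infty$-ring with its modules, and recover the Serre--Swan theorem.
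\end{abstract}

\tableofcontents

\section{Introduction}

What do a smooth variety and a smooth manifold have in common? The usual answer is that both look locally like affine space. But the meaning of ``locally'' and of ``affine space'' changes between the two subjects. This paper gives an answer that uses neither: in both cases, taking the tangent bundle again and again never produces a nilpotent function.

The setting is that of tangent categories \cite{rosicky,CC14}. These are categories with an endofunctor $\T$ that behaves like the tangent bundle. Their analogue of a vector bundle is a \emph{differential bundle} \cite{CC18}. Differential bundles of manifolds are vector bundles \cite{macadam}, while Cruttwell and Lemay showed that differential bundles over an affine scheme correspond to arbitrary modules \cite{CL}. So local triviality is automatic in one example and absent in the other. Cruttwell and Lemay closed their paper with a list of problems \cite[Section 5]{CL}. Three of them are to define smoothness in any tangent category, to extend the theory to $C^\infty$-rings, and to derive the Serre--Swan theorem from it.

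Their theorem recovers the ring of functions on an object from its category of differential bundles. This lets us say what it means for an object of any tangent category to be \emph{reduced}. We call $X$ \emph{smooth} if $\T^nX$ is reduced for every $n$ (Definition \ref{def:smooth}). Every manifold is smooth in this sense. Our main results say that in other examples this condition, which looks very weak, rules out all singularities:
\begin{itemize}
\item Theorem \ref{thm:excellent}: In the tangent category of affine schemes, an excellent ring containing $\Q$ is a smooth object if and only if it is regular.
\item Theorem \ref{thm:finite}: A scheme $X$ of finite type and dimension $\delta$ over a perfect field of characteristic $0$ or $p>\delta+1$ is smooth if and only if $\T^{\delta+2}X$ is reduced.
\item Theorem \ref{thm:two} and Proposition \ref{prop:quadric}: In characteristic $2$, one may instead test $\T^nX$ for any one $n\geq 25\log_2(\delta+2)$. In no characteristic does an $n\leq\log_2\delta$ suffice.
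\item Theorem \ref{thm:manifold}: A finitely presented $C^\infty$-ring is a smooth object if and only if it is the ring of functions on a manifold.
\item Theorem \ref{thm:cinf-bundles} and Corollary \ref{cor:swan}: Differential bundles over a $C^\infty$-ring form the opposite of its category of modules. Over a manifold, the finitely presented ones with smooth total space are the vector bundles.
\end{itemize}
Theorem \ref{thm:morphisms} gives the corresponding statement for morphisms. We do not settle the case of odd characteristic $p\leq\delta+1$.

The first three results are statements of commutative algebra, and can be read without tangent categories. Like Kunz's theorem on the Frobenius map \cite{kunz}, they test regularity by applying one functor, with no reference to coordinates or ranks. In particular, the projectivity of the module of differentials, which is a hypothesis in the Jacobian criterion, is here a conclusion. This also accounts for the contrast noted above: a finitely presented differential bundle over a smooth base is locally trivial exactly when the iterated tangent bundles of its total space are reduced.

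Other natural candidates do not detect smoothness. Lemay and Vooys \cite{LV} develop immersions, submersions and \'etale maps in tangent categories, but every map to the terminal object is a submersion in their sense. Freeness of the module of vector fields is not enough, by the recently announced counterexample to the Lipman--Zariski conjecture \cite{openai}. Nor is reducedness of the jet schemes: Musta\c{t}\u{a} showed that they are all reduced for a local complete intersection with rational singularities \cite{mustata01}.

The closest earlier result is due to Simis, Ulrich and Vasconcelos \cite[Theorems 2.6 and 2.8]{SUV}. They proved that a curve singularity with reduced first tangent bundle is regular, provided that it is unibranch, or quasi-homogeneous in characteristic zero. Their motivation was Berger's conjecture on torsion in the module of differentials \cite{berger}, and Sebag relates such torsion to nilpotents on arc schemes \cite{sebag}. Those results concern curves, or derivatives in a single variable. We know of no earlier criterion that applies to all singularities in all dimensions.

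The proof has three steps. A determinant of first derivatives vanishes on the smooth locus, and so gives a zero divisor on $\T^nX$. In a reduced ring, annihilators are stable under differentiation, so this gives a further identity on $\T^{n+1}X$. Finally, we write down a point with values in the even part of an exterior algebra at which that identity fails.

\paragraph{Outline:} Section \ref{sec:background} defines smooth objects and proves the two lemmas on which the main theorems rest. Section \ref{sec:schemes} treats affine schemes, and Section \ref{sec:cinf} treats $C^\infty$-rings. Section \ref{sec:future} lists the questions that remain.

\paragraph{Conventions:} Rings are commutative and unital, except for the exterior algebra in Lemma \ref{lem:point}. A ring is reduced if it has no nonzero nilpotents, and we use the word in this same sense for $C^\infty$-rings. We write $B[\eps_1,\dots,\eps_n]$ for the ring in which $\eps_i^2=0$ for each $i$, with no other relations. We put $\eps_S=\prod_{i\in S}\eps_i$. Manifolds are Hausdorff and second countable, and their components may have different, but bounded, dimensions.

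\section{Background}\label{sec:background}

In this section, we recall the two main examples, define reduced and smooth objects, and set up the calculus of iterated tangent bundles.

\subsection{Tangent Categories and Differential Bundles}

We use the definitions and notation of \cite[Section 2]{CL}. A tangent category $\X$ has an endofunctor $\T$, with a projection $\mathsf p$, a zero $0$, a sum, a vertical lift $\ell$, and a flip. A differential bundle over $X$ has a projection $\mathsf q:E\to X$, a zero $\mathsf z:X\to E$, a sum, and a lift $\lambda:E\to\T E$. Morphisms are the maps over $X$ that commute with the lifts, and they form a category $\DBUN[X]$.

Suppose that $\X$ is a Cartesian Rosick\'y tangent category with finite limits preserved by $\T$. Then, by \cite[Corollary 3]{macadam}, a differential bundle amounts to a triple $(\mathsf q,\mathsf z,\lambda)$ such that
\begin{equation}\label{eq:pre}
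\mathsf q\circ\mathsf z=1,\qquad \mathsf p\circ\lambda=\mathsf z\circ\mathsf q,\qquad \lambda\circ\mathsf z=0\circ\mathsf z,\qquad \T(\lambda)\circ\lambda=\ell\circ\lambda,
\end{equation}
and such that $\lambda$ exhibits $E$ as the pullback of $\langle\T(\mathsf q),\mathsf p\rangle:\T E\to\T X\times E$ along $\langle 0,\mathsf z\rangle$. We call this last condition \emph{universality}.

Our two main examples are the opposites of the following categories:
\begin{enumerate}[(i)]
\item commutative algebras over a ring $k$ \cite[Section 4.1]{CL};
\item $C^\infty$-rings \cite{MR,joyce}, with the tangent structure represented by $\R[\eps]$.
\end{enumerate}
We work with the rings themselves. In both cases the tangent bundle is determined by
\[\Hom(\T A,B)=\Hom(A,B[\eps]).\]
In case (i) it is the symmetric algebra of the K\"ahler differentials $\Omega_A$. In case (ii), $\Omega_A$ will denote the $C^\infty$ cotangent module \cite{joyce}. The functor $M\mapsto C^\infty(M)$ embeds manifolds fully faithfully into the opposite of the category of finitely presented $C^\infty$-rings. It preserves tangent bundles and transversal pullbacks \cite{MR}.

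\subsection{Reduced and Smooth Objects}

Every differential bundle has the zero endomorphism $\mathsf z\circ\mathsf q$. Together these form a natural endomorphism of the identity functor of $\DBUN[X]$, which we call zero.

\begin{definition}\label{def:smooth}
Let $\X$ be a tangent category.
\begin{enumerate}[(i)]
\item An object $X$ is \textbf{reduced} if, whenever $\alpha$ is a natural endomorphism of the identity functor of $\DBUN[X]$ and $\alpha\circ\alpha$ is zero, $\alpha$ is zero.
\item An object $X$ is \textbf{smooth} if $\T^nX$ is reduced for all $n\geq0$.
\item A map $X\to S$ is \textbf{smooth} if the following holds for every map $S'\to S$ with $S'$ reduced. The pullback $X'\to S'$ exists, its iterated tangent bundles in the slice $\X/S'$ exist, and their total objects are reduced.
\end{enumerate}
\end{definition}

\begin{example}
For a manifold $M$, the natural endomorphisms of the identity functor on vector bundles are the multiplications by smooth functions. So every manifold is smooth, and so is every submersion.
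\end{example}

\begin{example}\label{ex:reduced}
For a $k$-algebra $A$, we have $\DBUN[A]\simeq\MOD_A^{op}$ \cite[Theorem 4.17 and Remark 4.20]{CL}. The natural endomorphisms of the identity functor of $\MOD_A$ are the multiplications by elements of $A$. So $A$ is a reduced object exactly when it is a reduced ring. By Theorem \ref{thm:cinf-bundles} below, the same is true of $C^\infty$-rings.
\end{example}

\subsection{Iterated Tangent Bundles}

In this subsection, $A$ is either a $k$-algebra or a $C^\infty$-ring. Maps $\T^nA\to B$ correspond to maps $A\to B[\eps_1,\dots,\eps_n]$. We write the universal one as
\[a\longmapsto\sum_{S\subseteq\{1,\dots,n\}}\dd_S(a)\,\eps_S .\]
Thus a map $\phi:A\to B[\eps_1,\dots,\eps_n]$ gives the map $\T^nA\to B$ which sends $\dd_S(a)$ to the coefficient of $\eps_S$ in $\phi(a)$. We say that we \emph{evaluate} at $\phi$.

The ring $\T^nA$ is a retract of $\T^{n+1}A$, so it is reduced whenever the latter is. There is a derivation $\dd_{n+1}:\T^nA\to\T^{n+1}A$ with $\dd_{n+1}\dd_S(a)=\dd_{S\cup\{n+1\}}(a)$. So $\dd_S(u)$ is defined for $u\in\T^nA$ and any set $S$ of indices greater than $n$. In the algebraic case $\T^n$ commutes with localization, since an element of $B[\eps_1,\dots,\eps_n]$ is a unit exactly when its constant term is.

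The first lemma is a standard one on radical differential ideals \cite[Chapter I]{kaplansky}.

\begin{lemma}\label{lem:ritt}
Suppose that $\T^{n+r}A$ is reduced, and that $uv=0$ in $\T^nA$. Then $\dd_S(u)\,\dd_{S'}(v)=0$ for all disjoint subsets $S,S'\subseteq\{n+1,\dots,n+r\}$.
\end{lemma}
\begin{proof}
Let $\dd=\dd_{n+1}$. From $u\,\dd(v)=-v\,\dd(u)$ we get $(u\,\dd(v))^2=-uv\,\dd(u)\,\dd(v)=0$. So $u\,\dd(v)$, $\dd(u)\,v$ and $uv$ all vanish in $\T^{n+1}A$. Now use induction on $r$.
\end{proof}

The second lemma supplies the points at which such identities fail. It uses anticommuting coefficients, a device familiar from the theory of polynomial identities.

\begin{lemma}\label{lem:point}
Let $K$ be a field, and let $1\leq j\leq e$ and $\mu\geq2$. Suppose that $j!$ and $(\mu-1)!$ are nonzero in $K$. Let $g\in K[x_1,\dots,x_e]$ be a form of degree $\mu-1$ with $g(c)\neq0$ for some $c\in K^e$. Let $S$ be a set of $\mu-1$ indices greater than $j$. Then there are a finite-dimensional local $K$-algebra $B$, with residue field $K$, and a $K$-algebra map
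\[\phi:K[x_1,\dots,x_e]/(x_1,\dots,x_e)^\mu\longrightarrow B[\eps_i: i\in\{1,\dots,j\}\cup S]\]
at which $\det\big(\dd_i(x_b)\big)_{1\leq i,b\leq j}\cdot\dd_S(g)$ has a nonzero value.
\end{lemma}
\begin{proof}
Let $B$ be the even part of the exterior algebra over $K$ on $\theta_1,\dots,\theta_e,\psi_0,\dots,\psi_j,\xi$. Choose $s\in S$ and put
\[\chi=\psi_0+\sum_{i=1}^j\psi_i\eps_i,\qquad \alpha_b=(\theta_b+c_b\,\xi\,\eps_s)\,\chi,\qquad \sigma=\sum_{i\in S\setminus\{s\}}\eps_i .\]
The $\alpha_b$ are even. Since $\chi^2=0$, any product of two of them is zero. Also $\sigma^{\mu-1}=0$. Define
\[\phi(x_b)=\alpha_b+c_b\,\sigma .\]
A product of $\mu$ of these elements is a combination of $\sigma^\mu$ and the $\alpha_b\sigma^{\mu-1}$. So it is zero, and $\phi$ is well defined.

For $i\leq j$, the value of $\dd_i(x_b)$ is $\theta_b\psi_i$. Permuting the $\psi_i$ in $\theta_1\psi_1\cdots\theta_j\psi_j$ multiplies it by the sign of the permutation. So the determinant has value $j!\,\theta_1\psi_1\cdots\theta_j\psi_j$.

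Next, Taylor expansion gives $\phi(g)=\sigma^{\mu-2}\sum_b(\partial_bg)(c)\,\alpha_b$. By Euler's formula, the coefficient of $\eps_S$ in this element is
\[(\mu-2)!\sum_b c_b\,(\partial_bg)(c)\,\xi\psi_0=(\mu-1)!\,g(c)\,\xi\psi_0 .\]
The product of the two values is a nonzero multiple of a basis element of $B$.
\end{proof}

\section{Smooth Objects for Affine Schemes}\label{sec:schemes}

In this section, we identify the smooth objects among affine schemes. We begin with algebras of finite type (Theorem \ref{thm:finite}) and then pass to excellent rings (Theorem \ref{thm:excellent}). We then study how many iterations are needed, and end with morphisms.

\subsection{Algebras of Finite Type}

\begin{lemma}\label{lem:smoothmap}
If $A\to A'$ is a smooth map of $k$-algebras, then so is $\T^nA\to\T^nA'$. If the first map is also faithfully flat, then so is the second.
\end{lemma}
\begin{proof}
If $A'=A[x]/(f)$, then $\T^nA'=(\T^nA)[\dd_S(x)]/(\dd_S(f))$, so the map is finitely presented. The functor $B\mapsto B[\eps_1,\dots,\eps_n]$ preserves square-zero extensions, so the map is formally smooth by adjunction.

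For the last claim, it remains to see that the map on spectra is surjective. Take $A\to L[\eps_1,\dots,\eps_n]$ with $L$ a field. After enlarging $L$, its reduction $A\to L$ extends to $A'$. By smoothness, the given map then extends to $A'$ as well.
\end{proof}

\begin{proposition}\label{prop:local}
Let $A$ be an algebra of finite type and dimension $\delta$ over a perfect field $k$ of characteristic $0$ or $p>\delta+1$. Let $\p$ be a prime of $A$. If $\T^{\delta+2}(A_\p)$ is reduced, then $A_\p$ is regular.
\end{proposition}
\begin{proof}
Suppose not. After localizing further, we may assume that $O=A_\p$ is not regular, but that $O_\q$ is regular for every prime $\q$ other than the maximal ideal $\m$. Let $K=O/\m$, let $h=\dim O$, and let $x_1,\dots,x_e$ minimally generate $\m$, so that $e>h$. Choose $z_1,\dots,z_s\in O$ whose residues form a separating transcendence basis of $K$ over $k$. Every irreducible component of $\Spec A$ through $\p$ has dimension at most $h+s$, and $h+s\leq\delta$.

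Put $j=h+1$ and $n=j+s$. Let $(y_1,\dots,y_n)=(x_1,\dots,x_j,z_1,\dots,z_s)$, and define
\[u=\det\big(\dd_i(y_b)\big)_{1\leq i,b\leq n}\in\T^nO .\]
We claim that $x_1u$ is nilpotent. Consider any map $\T^nO\to L$ to a field, and let $\q$ be the kernel of its restriction to $O$. If $\q=\m$, then $x_1$ maps to zero. Otherwise $A$ is smooth at $\q$, so the space of $k$-derivations $O\to L$ has dimension at most $h+s=n-1$. The derivations induced by $\dd_1,\dots,\dd_n$ are then linearly dependent, and $u$ maps to zero. This proves the claim.

Since $n+1\leq\delta+2$, the ring $\T^{n+1}O$ is reduced. So $x_1u=0$, and Lemma \ref{lem:ritt} gives
\begin{equation}\label{eq:identity}
u\cdot\dd_{n+1}(x_1)=0 .
\end{equation}

We now find a point at which (\ref{eq:identity}) fails. The field $K$ is formally \'etale over $k(z_1,\dots,z_s)$. This has two consequences. First, $O/\m^2$ has a coefficient field containing $k$ and the $z_i$, which identifies it with $K[x_1,\dots,x_e]/(x)^2$. Second, there is a $k$-algebra map $\kappa:K\to K[\eps_{j+1},\dots,\eps_n]$ which lifts the identity and satisfies $\kappa(z_i)=z_i+\eps_{j+i}$.

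Take $\phi$ from Lemma \ref{lem:point}, with $\mu=2$, $g=x_1$ and $S=\{n+1\}$. This is allowed because $j\leq\delta+1$, so that $j!\neq0$ in $k$. Since $\phi(x_b)\phi(x_{b'})=0$ for all $b$ and $b'$, there is a $k$-algebra map
\[O\longrightarrow O/\m^2\longrightarrow B[\eps_1,\dots,\eps_{n+1}]\]
given by $\kappa$ on $K$ and by $\phi$ on the $x_b$. At this point the matrix defining $u$ is block diagonal, and the block belonging to the $z_i$ is the identity. So the left side of (\ref{eq:identity}) has the nonzero value given by Lemma \ref{lem:point}. This is a contradiction.
\end{proof}

Over a perfect field, a regular algebra of finite type is smooth. Combining the last two results, we obtain:

\begin{theorem}\label{thm:finite}
Let $A$ be an algebra of finite type and dimension $\delta$ over a perfect field $k$ of characteristic $0$ or $p>\delta+1$. The following are equivalent:
\begin{enumerate}[(i)]
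\item $A$ is a smooth $k$-algebra;
\item $A$ is a smooth object in the tangent category of affine $k$-schemes;
\item $\T^{\delta+2}A$ is reduced.
\end{enumerate}
\end{theorem}

Conditions (i) and (iii) are local, so they are also equivalent for schemes of finite type that are not affine.

\subsection{Excellent Rings}

We now work in the tangent category of all affine schemes, so that $k=\Z$. For a ring containing $\Q$, the tangent bundles over $\Z$ and over $\Q$ agree. The module $\Omega_A$ may now have infinite rank, so the determinant above is not available directly. We will reduce to finite type using two known results.
\begin{itemize}
\item Popescu's theorem \cite[Tag 07GC]{stacks}: if $A\to A'$ is a regular map of noetherian rings, then $A'$ is a filtered colimit of smooth $A$-algebras.
\item Algebraization of isolated singularities \cite[Theorem 3.8]{artin}: let $R$ be a complete noetherian local domain with a coefficient field $K$ of characteristic zero. If $R$ is regular away from its closed point, then it is the completion at the origin of $K[x_1,\dots,x_e]/(f_1,\dots,f_r)$ for some polynomials $f_i$.
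\end{itemize}

\begin{lemma}\label{lem:basechange}
Let $A\to A'$ be a regular map of noetherian rings. If $A$ is a smooth object, then so is $A'$. The converse holds if the map is faithfully flat.
\end{lemma}
\begin{proof}
Write $A'$ as a filtered colimit of smooth $A$-algebras $A_i$. Since $\T$ is a left adjoint, $\T^nA'$ is the colimit of the $\T^nA_i$. These are smooth over $\T^nA$ by Lemma \ref{lem:smoothmap}, so they are reduced if $\T^nA$ is.

If $\Spec A'\to\Spec A$ is surjective, then so is each $\Spec A_i\to\Spec A$. Each map $\T^nA\to\T^nA_i$ is then faithfully flat, and hence injective. So $\T^nA$ is a subring of $\T^nA'$.
\end{proof}

\begin{lemma}\label{lem:domain}
Let $R$ be a complete noetherian local ring containing $\Q$. If $R$ is a smooth object, then it is a domain.
\end{lemma}
\begin{proof}
Suppose that $uv=0$ with $u$ and $v$ nonzero. Both lie in the maximal ideal. Let $K$ be a coefficient field. Since $R$ is reduced, there is a prime $\q$ with $\dim R/\q=1$ and $u\notin\q$. Normalizing $R/\q$ gives a local $K$-algebra map $\gamma_1:R\to\overline K[[t_1]]$ with $\gamma_1(u)\neq0$, and hence $\gamma_1(v)=0$. In the same way we get $\gamma_2:R\to\overline K[[t_2]]$ with $\gamma_2(v)\neq0$ and $\gamma_2(u)=0$. Together they give a map
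\[R\longrightarrow\overline K[[t_1,t_2]]/(t_1t_2),\qquad u\mapsto c\,t_1^a+\cdots,\qquad v\mapsto c'\,t_2^b+\cdots,\]
where $a,b\geq1$, the scalars $c$ and $c'$ are nonzero, and the dots are terms of higher order.

The element $\zeta=\eps_1\eps_2+\eps_3\eps_4+\eps_1\eps_3-\eps_2\eps_4$ has square zero. For $1\leq i\leq a$ and $1\leq j\leq b$, let $\zeta_{ij}$ be a copy of $\zeta$ in its own four variables, and let $Z=\prod_{i,j}\zeta_{ij}$. Substitute
\[t_1=\sum_i\prod_j\zeta_{ij},\qquad t_2=\sum_j\prod_i\zeta_{ij}.\]
Every row of the array meets every column, so $t_1t_2=0$. Also $t_1^a=a!\,Z$ and $t_2^b=b!\,Z$, and the higher powers vanish. We obtain a map $R\to\overline K[\eps_1,\dots,\eps_{4ab}]$ which sends $u$ to $c\,a!\,Z$ and $v$ to $c'\,b!\,Z$.

Let $S$ consist of the first two variables of each copy, and $S'$ of the last two. Both $\eps_S$ and $\eps_{S'}$ have coefficient $1$ in $Z$. So $\dd_S(u)\,\dd_{S'}(v)$ has the nonzero value $cc'\,a!\,b!$, contrary to Lemma \ref{lem:ritt}.
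\end{proof}

\begin{theorem}\label{thm:excellent}
An excellent ring $A$ containing $\Q$ is regular if and only if it is a smooth object, that is, if and only if $\T^nA$ is reduced for all $n$.
\end{theorem}
\begin{proof}
If $A$ is regular, then $\Q\to A$ is a regular map. Since $\T^n\Q=\Q$, Lemma \ref{lem:basechange} shows that $A$ is a smooth object.

Conversely, suppose that $A$ is a smooth object which is not regular. Let $\p$ be minimal among the primes at which $A$ is not regular, and let $R$ be the completion of $A_\p$. Then $R$ is not regular. By excellence, $A_\p\to R$ is a regular map. So $R$ is regular away from its closed point, and it is a smooth object by Lemma \ref{lem:basechange}. By Lemma \ref{lem:domain}, it is a domain.

Thus $R$ is the completion at the origin of some $K[x]/(f)$. Let $K_0\subseteq K$ be the subfield generated by the coefficients of the $f_i$, and let $O$ be the local ring of $K_0[x]/(f)$ at the origin. Then $O$ is a local ring of a $\Q$-algebra of finite type. The map $O\to R$ is faithfully flat. It is also regular, being an extension of the ground field in characteristic zero, followed by a localization and the completion of an excellent local ring.

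By Lemma \ref{lem:basechange}, $O$ is a smooth object. By Proposition \ref{prop:local}, it is regular. Hence $R$ is regular, which is a contradiction.
\end{proof}

\begin{remark}
The hypothesis that $A$ contains $\Q$ cannot simply be dropped. The ring $A=\Z[x]/(px)$ is not regular. However, $\T^nA=\Z[\dd_S(x)]/(p\,\dd_S(x))$ embeds in $\Z\times\mathbb F_p[\dd_S(x)]$, and so is reduced.
\end{remark}

\subsection{The Number of Iterations}

We first show that the number of iterations must grow with the dimension.

\begin{proposition}\label{prop:quadric}
Let $Q\subset\mathbb A^{\delta+1}$ be the cone over a smooth projective quadric, over any field, with $\delta\geq2$. If $2^n\leq\delta$, then $\T^nQ$ is reduced.
\end{proposition}
\begin{proof}
The scheme $\T^nQ$ is cut out of $\T^n\mathbb A^{\delta+1}$ by $2^n$ equations, so each of its components has codimension at most $2^n$. The part lying over the vertex has codimension at least $\delta+1$, so it contains no component. The remaining part is smooth of codimension $2^n$. So $\T^nQ$ is a generically reduced complete intersection, and is therefore reduced.
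\end{proof}

In the other direction, a singular point has too many points lying over it after a logarithmic number of iterations. Dimension counts of this kind for generalized jet schemes are discussed in \cite{mustata14}.

\begin{proposition}\label{prop:count}
Let $X$ be a scheme of finite type over an algebraically closed field $k$. Let $a$ be a singular closed point, at which $X$ has dimension $\delta$. If $n\geq25\log_2(\delta+2)$, then the fibre of $\T^nX$ over $a$ has dimension greater than $2^n\delta$.
\end{proposition}
\begin{proof}
Write the completed local ring as $k[[x_1,\dots,x_e]]/I$ with $I\subseteq(x)^2$, so that $e\geq\delta+1$. The points of the fibre are the solutions of $I$ in the maximal ideal of $k[\eps_1,\dots,\eps_n]$. Put
\[\beta=\sum_{i\leq n/3}\binom ni\leq 2^{n/3}(3/2)^n .\]
Set $x_b=0$ for $b>\delta+1$, and let each other $x_b$ range over the span of the $\eps_S$ with $|S|>n/3$. This is a vector space of dimension $(\delta+1)(2^n-\beta)$.

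On this space all terms of degree at least three vanish. The quadratic terms of $I$ give at most $(\delta+1)(\delta+2)/2$ independent quadrics. Each takes values in the span of the $\eps_S$ with $|S|>2n/3$, which has dimension at most $\beta$. The set of solutions contains zero, so it has dimension at least
\[(\delta+1)\,2^n-\tfrac12(\delta+1)(\delta+4)\,\beta .\]
Finally, $(32/27)^{25/3}>4$, and so
\[2^n/\beta\geq(32/27)^{n/3}\geq(\delta+2)^2>\tfrac12(\delta+1)(\delta+4).\qedhere\]
\end{proof}

In characteristic $2$, these extra points force nilpotents to appear.

\begin{theorem}\label{thm:two}
Let $A$ be an algebra of finite type and dimension $\delta$ over a perfect field of characteristic $2$, and let $n\geq25\log_2(\delta+2)$. Then $A$ is smooth if and only if $\T^nA$ is reduced.
\end{theorem}
\begin{proof}
One direction is Lemma \ref{lem:smoothmap}. For the other, suppose that $\T^nA$ is reduced. Since the field is perfect, we may extend it and assume that it is algebraically closed.

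Let $\tau$ be a further variable of square zero. In characteristic $2$, the element $\eps_i+\tau$ also has square zero. The substitution $\eps_i\mapsto\eps_i+\tau$ therefore induces a derivation $D_i$ of $\T^nA$, with $D_i\dd_S(a)=\dd_{S\cup\{i\}}(a)$ for $i\notin S$.

Let $\mathfrak P$ be a minimal prime of $\T^nA$, and let $u\in\mathfrak P$. Since the ring is reduced, there is some $v\notin\mathfrak P$ with $uv=0$. Then $v\,D_i(u)=-u\,D_i(v)\in\mathfrak P$, so $D_i(u)\in\mathfrak P$. It follows that $\mathfrak P$ contains $\dd_S(\q)$ for all $S$, where $\q=\mathfrak P\cap A$.

So the component defined by $\mathfrak P$ lies in $\T^nV$, where $V=\Spec A/\q$, and it dominates $V$. As $V$ is generically smooth, this component has dimension at most $2^n\dim V$. Hence, for any closed point $a$, every component which meets the fibre over $a$ has dimension at most $2^n\dim_a\Spec A$. By Proposition \ref{prop:count}, no closed point is singular.
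\end{proof}

\subsection{Smooth Morphisms}

\begin{theorem}\label{thm:morphisms}
Let $R$ be a reduced noetherian ring containing $\Q$, and let $A$ be an $R$-algebra of finite type. Then $\Spec A\to\Spec R$ is smooth in the sense of Definition \ref{def:smooth} if and only if it is a smooth morphism of schemes.
\end{theorem}
\begin{proof}
Definition \ref{def:smooth} asks that, for every reduced $R$-algebra $R'$, the iterated tangent bundles of $A\otimes_RR'$ relative to $R'$ be reduced. If $A$ is smooth over $R$, then these are smooth over $R'$, and so are reduced.

Conversely, suppose that they are always reduced. Taking $R'$ to be a residue field shows that the fibres are smooth, by Theorem \ref{thm:finite}. It remains to prove flatness. Since $R$ is reduced and noetherian, it is enough to do so after base change to a discrete valuation ring $V$ \cite[11.8.1]{EGA}.

Let $\pi$ be a uniformizer of $V$. If $A\otimes_RV$ is not flat, it contains some $b\neq0$ with $\pi b=0$. The ring $V'=V[\varpi]/(\varpi^2-\pi)$ is reduced, and is free over $V$ on $1$ and $\varpi$. So $\varpi b$ is a nonzero element of $A\otimes_RV'$ with square zero. This is a contradiction.
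\end{proof}

\section{Smooth Objects for \texorpdfstring{$C^\infty$}{C-infinity}-Rings}\label{sec:cinf}

In this section, we first describe the differential bundles over a $C^\infty$-ring (Theorem \ref{thm:cinf-bundles}), which justifies Example \ref{ex:reduced}. We then show that the finitely presented smooth objects are the manifolds (Theorem \ref{thm:manifold}), and deduce the Serre--Swan theorem.

\subsection{From Modules to Differential Bundles, and Back}

Let $A$ be a $C^\infty$-ring, and let $X$ be the corresponding object of the opposite category. We describe objects by their points with values in a $C^\infty$-ring $B$.

For an $A$-module $N$, let $F_A(N)$ be the $C^\infty$-ring obtained from $A$ by adjoining the elements of $N$, subject to the $A$-linear relations that hold in $N$. Let $\V(N)$ be the corresponding object. Its $B$-points are the pairs $(x,m)$, where $x:A\to B$ is a morphism and $m:N\to B$ is $A$-linear. Define
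\[\mathsf q(x,m)=x,\qquad\mathsf z(x)=(x,0),\qquad\lambda(x,m)=(x,\eps m).\]

The next proof adapts the argument of \cite[Section 4]{CL}. It uses the fact that a differential bundle is determined by its projection and zero; see \cite{macadam,ching}.

\begin{theorem}\label{thm:cinf-bundles}
For every $C^\infty$-ring $A$, the functor $\V$ is an equivalence of categories
\[\MOD_A^{op}\simeq\DBUN[A].\]
Finitely presented modules correspond to bundles whose total object is finitely presented, provided that $A$ is finitely presented.
\end{theorem}
\begin{proof}
The equations (\ref{eq:pre}) hold on points. In the last of them, both sides send $(x,m)$ to $(x,\eps\eps'm)$. A $B[\eps]$-point of $\V(N)$ which lies over a constant point $x$ and reduces to $(x,0)$ has the form $(x,\eps m)$ for a unique linear map $m$. This is universality, so $\V(N)$ is a differential bundle.

Next we show that $\V$ is fully faithful. A map $\V(N)\to\V(N')$ over $X$ is a linear map $N'\to F_A(N)$, which we write as $n\mapsto g_n$. There is a canonical map from $F_A(N)$ to the square-zero extension $A\oplus N$, and it shows that $N$ embeds in $F_A(N)$. Let $(a_n,b_n)$ be the image of $g_n$. Then
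\[g_n(x,\eps m)=x(a_n)+\eps\,m(b_n).\]
The map commutes with the lifts exactly when this equals $\eps\,g_n(x,m)$ at all points. By the Yoneda lemma, this says that each $g_n$ lies in $N$.

Finally, let $(\mathsf q:E\to X,\mathsf z,\lambda)$ be a differential bundle, with ring of functions $C$. Put
\[N=(\Omega_C/C\,\dd A)\otimes_CA,\]
where $A$ is a $C$-algebra through $\mathsf z$. A $B$-point of $\V(N)$ is a point $x$ of $X$ together with a $C^\infty$-derivation $D:C\to B$ at $\mathsf z(x)$ which vanishes on $A$. Let $\iota:\V(N)\to\T E$ be the monomorphism sending it to $\mathsf z(x)+\eps D$. Universality says that $\lambda=\iota\circ\varphi$ for an isomorphism $\varphi:E\to\V(N)$ over $X$.

Write $\lambda_N$ for the lift of $\V(N)$. We have $\T(\iota)\circ\lambda_N=\ell\circ\iota$, since both sides give $\mathsf z(x)+\eps\eps'D$. So
\[\T(\iota)\circ\T(\varphi)\circ\lambda=\T(\lambda)\circ\lambda=\ell\circ\lambda=\T(\iota)\circ\lambda_N\circ\varphi .\]
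The map $\T(\iota)$ is a monomorphism, because $\T$ preserves limits. So $\varphi$ commutes with the lifts, and is an isomorphism of differential bundles. The claim about finite presentation follows from the formulas for $F_A(N)$ and for $N$.
\end{proof}

\subsection{Manifolds}

A finitely presented $C^\infty$-ring can fail to be a manifold in two ways. Its equations may have singular Taylor series, or they may be nonzero while their Taylor series vanish. The proof excludes these in turn.

\begin{theorem}\label{thm:manifold}
A finitely presented $C^\infty$-ring $A$ is a smooth object if and only if $A\cong C^\infty(M)$ for a manifold $M$.
\end{theorem}
\begin{proof}
The rings $\T^nC^\infty(M)=C^\infty(\T^nM)$ are reduced. Conversely, suppose that $A=C^\infty(\R^N)/I$ is a smooth object, with $I$ finitely generated. Let $M$ be the zero set of $I$, and let $a\in M$. By the inverse function theorem, there are local coordinates $(x_1,\dots,x_e,y_1,\dots,y_{N-e})$ centred at $a$ in which the germ of $I$ is
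\[\big(y_1,\dots,y_{N-e},\ f_1(x),\dots,f_r(x)\big),\]
where each $f_i$ vanishes to order at least two at $0$. We extend the $x_b$ to smooth functions on $\R^N$, and the $f_i$ to smooth functions on $\R^e$. We will show that every $f_i$ vanishes near $0$. We may assume that $e\geq1$.

\emph{The $f_i$ have zero Taylor series at $0$.} If not, let $\mu\geq2$ be the least of their orders, attained by $f$. Some partial derivative $\partial_cf$ has order $\mu-1$. Let $g$ be its leading form. Choose a smooth function $\rho$, equal to $1$ near $a$, with $\rho f(x)\in I$. Applying $\dd_i$ to $\rho f(x)=0$ and multiplying by $\rho$ gives
\[\sum_{b=1}^e\rho^2\,(\partial_bf)(x)\,\dd_i(x_b)=0\qquad(1\leq i\leq e)\]
in $\T^eA$. Put $u=\det(\dd_i(x_b))_{1\leq i,b\leq e}$ and $v=\rho^2(\partial_cf)(x)$. Cramer's rule gives $uv=0$. By Lemma \ref{lem:ritt},
\[u\cdot\dd_S(v)=0,\qquad\text{where }S=\{e+1,\dots,e+\mu-1\}.\]

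Taylor expansion along $y=0$ gives a morphism $A\to\R[x]/(x)^\mu$ which sends $v$ to $g$. Compose it with the map $\phi$ of Lemma \ref{lem:point}, taking $j=e$. This $\phi$ is an $\R$-algebra map between finite-dimensional local algebras with residue field $\R$, so it is a morphism of $C^\infty$-rings \cite{MR}. At the resulting point, $u\cdot\dd_S(v)$ has a nonzero value. This is a contradiction.

\emph{The $f_i$ vanish near $0$.} Let $J$ be the ideal that they generate in the local ring of germs at $0\in\R^e$. The quotient by $J$ is the ring of germs of $A$ at $a$. This is a localization of $A$, and so is reduced. Put $w=x_1^2+\dots+x_e^2$. A smooth function with zero Taylor series is divisible by every power of $w$, so $f_i=w^2g_i$ with $g_i$ smooth. Then $(wg_i)^2=f_ig_i\in J$, and hence $wg_i\in J$. So $f_i\in wJ$ for all $i$. Since $J$ is finitely generated, Nakayama's lemma gives $J=0$.

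We have shown that $M$ is a closed submanifold of $\R^N$, and that $I$ has the same germs as the ideal of all functions vanishing on $M$. By a partition of unity, a function belongs to a finitely generated ideal as soon as all of its germs do. So the two ideals agree, and $A\cong C^\infty(M)$.
\end{proof}

\subsection{The Serre--Swan Theorem}

For a module $N$ over an ordinary ring $A$, we also write $\V(N)$ for the differential bundle given by its symmetric algebra.

\begin{corollary}\label{cor:swan}
Let $A$ be either a smooth algebra over a field of characteristic zero, or the $C^\infty$-ring of a manifold $M$. Let $N$ be a finitely presented $A$-module. Then $\V(N)$ is a smooth object if and only if $N$ is projective. In the second case, $\V$ restricts to a contravariant equivalence between finitely generated projective $C^\infty(M)$-modules and vector bundles over $M$.
\end{corollary}
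\begin{proof}
If $N$ is projective, then $\V(N)$ is a retract of some $\V(A^r)$, which is smooth. The iterated tangent rings of $\V(N)$ are then subrings of reduced rings.

Conversely, suppose that $\V(N)$ is a smooth object, with ring of functions $C$. By Theorem \ref{thm:finite} or Theorem \ref{thm:manifold}, $C$ is a smooth algebra or the ring of functions on a manifold. So $\Omega_C$ is finitely generated and projective. (A manifold is a retract of an open subset of Euclidean space, whose cotangent module is free.) The zero section splits the projection, so $\Omega_C\otimes_CA\cong\Omega_A\oplus N$. Hence $N$ is projective.

Now let $A=C^\infty(M)$. If $N$ is finitely generated and projective, then $\V(N)$ is the image of a smooth family of idempotent matrices acting on $M\times\R^r$, and so is a vector bundle. In the other direction, a vector bundle is a differential bundle of manifolds. The pullbacks in the definition \cite[Definition 2.3]{CC18} are taken along submersions, so they remain pullbacks for $C^\infty$-rings. By Theorem \ref{thm:cinf-bundles}, the bundle is $\V(N)$ for a finitely presented module $N$, which is projective by the first part. Finally, a smooth map of vector bundles over $M$ commutes with the lifts exactly when it is linear on fibres.
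\end{proof}

Composing this equivalence with the duality $N\mapsto\Hom_A(N,A)$ gives the Serre--Swan theorem in its usual covariant form.

\section{Future Work}\label{sec:future}

Several questions about smooth objects remain open.
\begin{itemize}
\item Does Theorem \ref{thm:finite} hold, for some number of iterations, in odd characteristic $p\leq\delta+1$? Our test point fails there because of the factor $j!$ in Lemma \ref{lem:point}, and the derivations used in characteristic $2$ are not available.
\item In characteristic zero, the least $n$ for which reducedness of $\T^n$ detects smoothness in dimension $\delta$ lies between $\log_2\delta$ and $\delta+2$. Theorem \ref{thm:two} suggests that it is logarithmic.
\item Theorem \ref{thm:excellent} uses excellence to pass to the completion. We do not know whether it holds for all noetherian rings containing $\Q$.
\item Definition \ref{def:smooth} applies in every tangent category. It would be interesting to compute the smooth objects for algebras over other operads, and for $C^\infty$-rings that are not finitely presented.
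\end{itemize}

\end{document}
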